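\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title{Online Koml\'os and curvature flow by convex duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guillen and Kobzar showed that the value of the $T$-round online Koml\'os game is asymptotic to $\sqrt{T/2\tau}$, where $\tau$ is the extinction time of the unit ball of the terminal norm under a curvature flow. We give a short proof of their theorem for every norm, dimension and batch size. After a Legendre transform, the condition that a set shrinks at least as fast as the flow yields a family of linear inequalities, and these survive averaging over rotations and dilations. The averaging produces a smooth potential, which controls the game and the flow alike. The argument does not use the comparison principle for viscosity solutions, the preservation of convexity, or any regularity of the flow. Beyond the definition of the flow, the one theorem quoted is Alexandrov's, on second derivatives of convex functions.
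\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

In a vector balancing problem one attaches signs to given vectors so that their signed sum is short. The \emph{online Koml\'os game} of Guillen and Kobzar \cite{GK} is a repeated version of this problem. A point $y\in\R^m$ starts at the origin. In each of $T$ rounds, Paul presents $n$ vectors $a_1,\dots,a_n$ of Euclidean length at most one, Carol answers with signs $\eps_1,\dots,\eps_n$, and $y$ moves to $y+\sum_i\eps_ia_i$. At the end Carol pays Paul $\|y\|_\infty$. Let $K_T(m,n)$ be the payment under optimal play.

Kohn and Serfaty \cite{KS} discovered that games of this kind approximate motion by curvature. For the present game the outcome is the following.

\begin{theorem}[Guillen--Kobzar]\label{t:cube}
Let $m\ge2$ and $n\ge m-1$, and let $\tau$ be the time at which $[-1,1]^m$ disappears under mean curvature flow. Then $K_T(m,n)/\sqrt T\to1/\sqrt{2\tau}$ as $T\to\infty$.
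\end{theorem}

This is a special case of the main theorem of \cite{GK}, which allows any norm and any $n\geq 1$ and is restated below as Theorem \ref{t:main}. Our purpose is to give a simpler proof of that general theorem.

\subsection{The classic and online Koml\'os problems}
The Koml\'os conjecture asserts that $K_1(m,n)$ is bounded by an absolute constant. It was recently proved by Guo, Fang and Lu \cite{GFL}; see also Karingula and Lovett \cite{KL}. Those results play no role here, since $m$ and $n$ stay fixed while $T$ grows. The growth of $1/\sqrt{2\tau}$ with $m$ is the subject of a separate theorem in \cite{GK}, which we do not revisit.

\subsection{Notation}
Throughout, $m\ge2$, $n\ge1$, and $k=\min(n,m-1)$. We write $x\cdot y$ and $|x|$ for the Euclidean inner product and norm. We fix a convex body $E=-E$ in $\R^m$, with norm $\|\cdot\|_E$ and dual norm $\|\cdot\|_E^*$, and put $R=\max_{x\in E}|x|$. A \emph{batch} is an $m\times n$ matrix $A$ whose columns satisfy $|a_i|\le1$, and $\bar\eps$ denotes an element of $\{-1,1\}^n$. The trace of a quadratic form $M$ on a subspace $V$ is $\tr_VM$. The operators $\nabla$ and $D^2$ do not act on time.

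\subsection{Previous work on vector balancing games}
Pusher--chooser games go back to Spencer \cite{Spencer}. From Kohn and Serfaty \cite{KS} we take the idea that Paul should play tangentially to a level set, and the use of a smooth arrival time as a potential. From \cite{GK} we take Carol's reply, which combines Banaszczyk's Euclidean balancing theorem \cite{Ban} with a global change of sign.

The proof in \cite{GK}, the only one we know of, follows the method of Barles and Souganidis \cite{BS}. For smooth $E$ it bounds the rescaled value functions, computes the upper and lower limits of the Bellman operator, including at vanishing gradient, and applies the comparison principle of \cite{GGIS}. The limit equation sees only the positive principal curvatures. It is identified with the desired flow by appealing to the preservation of convexity \cite{Huisken,ES,Andrews}. Self-similarity and an approximation of $E$ then finish the proof. We keep one half of the limiting argument (Proposition \ref{p:paul}) and the one-round estimate for Carol. The rest is replaced by the smoothing construction of Section \ref{s:proof}.

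\subsection{Curvature flows and convexity}
The ingredients of that construction have a history.

\textbf{Weak flows.} The level set flow is due to Evans and Spruck \cite{ES} and to Chen, Giga and Goto \cite{CGG}. The sets that we call tracks are set-theoretic subsolutions, in the sense of Ilmanen \cite{Ilmanen} and \cite[Chapter 5]{Giga}.

\textbf{Concavity.} The square root of the arrival time of a convex mean curvature flow is concave \cite[Theorem 7.6]{ES}. Bourni and Langford \cite{BL} extend this to inverse-concave speeds. This fact suggested the square root in \eqref{e:h}. Inverse concavity also underlies the convex envelope method of Alvarez, Lasry and Lions \cite{ALL}. Convexity is studied through games in \cite{LSZ,ST}.

\textbf{Averaging.} Salani \cite{Salani} uses Minkowski means of rotated solutions as subsolutions; see \cite{ILS} for parabolic Minkowski convolutions. Smoothing a support function by averaging is classical in convex geometry \cite{Schneider}. Mollifying a solution of a convex Bellman equation, in order to compare it with a discrete scheme, is an idea of Krylov \cite{Krylov}.

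We do not invoke any of these concavity or averaging theorems. To our knowledge, what is new is the combination of their ideas in Proposition \ref{p:smooth}, which applies to the flow and to the game at once.

\section{Statement of the main result}\label{s:statement}

The value of the game with terminal cost $\|\cdot\|_E$ is
\[
\K_{n,T}(E)=\max_{A_1}\min_{\bar\eps_1}\cdots\max_{A_T}\min_{\bar\eps_T}\|A_1\bar\eps_1+\dots+A_T\bar\eps_T\|_E ,
\]
where the $A_j$ range over batches. We abbreviate it to $\K_T$.

For a symmetric matrix $M$ and $p\ne0$, let $F(M,p)$ be the sum of the $k$ largest eigenvalues of the form $M$ restricted to $p^\perp$. Equivalently,
\[
F(M,p)=\max\Big\{\sum_{i=1}^k Me_i\cdot e_i:\ e_1,\dots,e_k\in p^\perp\text{ orthonormal}\Big\}.
\]
This function is continuous for $p\neq0$, even in $p$, and satisfies
\begin{equation}\label{e:geometric}
F(\gamma M+\beta\,p\otimes p,\gamma p)=\gamma F(M,p)\qquad(\gamma>0,\ \beta\in\R).
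\end{equation}
As in \cite{GK}, the flow of $E$ by the sum of its $k$ largest principal curvatures is the level set flow $E_t=\{x:u(x,t)\le1\}$, where $u$ is the continuous viscosity solution of
\begin{equation}\label{e:pde}
\partial_tu=F(D^2u,\nabla u)\quad\text{in }\R^m\times(0,\infty),\qquad u(x,0)=\|x\|_E ;
\end{equation}
see \cite{CGG,GGIS,Giga}. For $k=m-1$ this is mean curvature flow. We take as given the standard facts behind this definition: $u$ exists, $E_t\subset E$, and $E_t$ is empty for large $t$. (The last two come from the explicit solutions $p\cdot x$ and $c\sqrt{|x|^2+2kt}$.) The \emph{extinction time} is
\[
\tau_n(E)=\sup\{t:E_t\ne\emptyset\}.
\]

\begin{theorem}[{\cite[Theorem 2.1]{GK}}]\label{t:main}
For all $m\geq 2$, $n\ge1$ and every centrally symmetric convex body $E\subset\R^m$,
\[
\lim_{T\to\infty}\frac{\K_{n,T}(E)}{\sqrt T}=\frac1{\sqrt{2\tau_n(E)}}.
\]
\end{theorem}

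Theorem \ref{t:cube} is the case $E=[-1,1]^m$, $n\ge m-1$.

\section{Heuristics and overview of the proof}\label{s:overview}

Scale the moves by a small $\delta>0$, so that Carol's task is to finish inside $E$. Suppose for a moment that the time $b(x)$ at which $\partial E_t$ passes through $x$ is a smooth function of $x$. Then $F(-D^2b,\nabla b)=1$, and a Taylor expansion suggests that a well-played round lowers $b$ by $\delta^2/2$. Carol can therefore last about $2b(0)/\delta^2=2\tau_n(E)/\delta^2$ rounds, which is the theorem.

The obstacle is smoothness, since $E$ is arbitrary and for $k<m-1$ the speed is degenerate and only Lipschitz. We get around it with two one-sided notions, one rough and one smooth. Each describes sets that shrink at least as fast as the flow.

\begin{defn}\label{d:track}
A \emph{track} is a nonempty compact set $Z\subset E\times[0,\infty)$ with the following property. If $\phi$ is smooth near a point $P_0=(x_0,t_0)\in Z$ with $t_0>0$, if $\phi|_Z$ has a local maximum at $P_0$, and if $\nabla\phi(P_0)\ne0$, then
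\begin{equation}\label{e:track}
\partial_t\phi\ge F(D^2\phi,\nabla\phi)\quad\text{at }P_0.
\end{equation}
The \emph{height} of $Z$ is the largest value of $t$ on $Z$.
\end{defn}

When checking \eqref{e:track} we may subtract $|x-x_0|^4+(t-t_0)^2$ from $\phi$. So we will always assume that $P_0$ is the only maximum point of $\phi$ on $Z\cap B$, where $B$ is a closed ball centered at $P_0$ on which $t>0$ and $\nabla\phi\neq0$.

\begin{defn}\label{d:barrier}
A \emph{barrier} is a Lipschitz function $b:\R^m\to[0,\infty)$ that vanishes outside $E$, is smooth on the open set $\{0<b<b(0)\}$, and satisfies there
\[
\nabla b\ne0,\qquad -D^2b\ge0\ \text{ on }(\nabla b)^\perp,\qquad F(-D^2b,\nabla b)\le1 .
\]
\end{defn}

For example, $(r^2-|x|^2)_+/2k$ is a barrier when $r>0$ is small.

\subsection{Overview of the proof}
We compare the numbers $T/(2\K_T^2)$ with $\tau_n(E)$ in three steps.
\begin{enumerate}
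\item The game and the flow each produce a track, whose height is at least $\limsup T/(2\K_T^2)$ and $\tau_n(E)$, respectively (Propositions \ref{p:paul} and \ref{p:flowtrack}).
\item For any barrier, $b(0)$ is a lower bound for both $\liminf T/(2\K_T^2)$ and $\tau_n(E)$ (Propositions \ref{p:carol} and \ref{p:flowbarrier}).
\item Any track can be turned into a barrier with $b(0)$ almost equal to its height (Proposition \ref{p:smooth}).
\end{enumerate}
The first two steps are direct computations with test functions. The third is the heart of the proof.

\section{The value function}\label{s:value}

Let $v_j(y)$ be the value of the game from the position $y$ with $j$ rounds left:
\[
v_0(y)=\|y\|_E,\qquad v_{j+1}(y)=\max_A\min_{\bar\eps}v_j(y+A\bar\eps).
\]
Each $v_j$ is $1$-Lipschitz for $\|\cdot\|_E$, and $\K_T=v_T(0)$. Paul may always play $A=0$. He may also play a single unit vector orthogonal to the current position, which raises $|y|^2$ by one. Hence
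\begin{equation}\label{e:trivial}
v_j(y)\ge\|y\|_E\qquad\text{and}\qquad v_j(y)\ge\sqrt j/R.
\end{equation}

\begin{proposition}\label{p:paul}
There is a track of height at least $\limsup_{T\to\infty}T/(2\K_T^2)$.
\end{proposition}

\begin{proof}
For $\delta>0$ let
\[
Z^\delta=\{(\delta y,\,j\delta^2/2):\ y\in\R^m,\ j=0,1,2,\dots,\ \delta v_j(y)\le1\}.
\]
By \eqref{e:trivial}, this is a compact subset of $E\times[0,R^2/2]$. Let $Z$ be the compact set of all limits of points of $Z^{\delta_i}$ along sequences $\delta_i\to0$. The point $(0,T/(2\K_T^2))$ lies in $Z^\delta$ for $\delta=1/\K_T\le R/\sqrt T$. So $Z$ contains $(0,\limsup T/(2\K_T^2))$.

To check \eqref{e:track}, choose $\delta_i\to0$ such that the sets $Z^{\delta_i}$ contain points converging to $P_0$. Let $P_i=(x_i,t_i)$ maximize $\phi$ on $Z^{\delta_i}\cap B$. Every limit point of $(P_i)$ lies in $Z\cap B$ and has $\phi\ge\phi(P_0)$, so $P_i\to P_0$.

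Let Paul play orthonormal eigenvectors for the $k$ largest eigenvalues of $D^2\phi(P_i)$ on $\nabla\phi(P_i)^\perp$, together with $n-k$ zero vectors. Whatever the signs, $z=A\bar\eps$ satisfies $\nabla\phi\cdot z=0$ and $D^2\phi\,z\cdot z=F(D^2\phi,\nabla\phi)$ at $P_i$. By the recursion for $v_j$, some choice of signs gives $(x_i+\delta_iz,\,t_i-\delta_i^2/2)\in Z^{\delta_i}$. For large $i$ this point is in $B$, so
\[
0\ge\phi(x_i+\delta_iz,\,t_i-\delta_i^2/2)-\phi(P_i)
=\frac{\delta_i^2}{2}\big(F(D^2\phi,\nabla\phi)-\partial_t\phi\big)(P_i)+O(\delta_i^3).
\]
Divide by $\delta_i^2$ and let $i\to\infty$.
\end{proof}

\section{Banaszczyk's theorem and Carol's strategy}\label{s:carol}

We use Banaszczyk's theorem \cite{Ban} in the following form. A proof is included in Appendix \ref{a:ban}.

\begin{theorem}[Banaszczyk]\label{t:ban}
Let $M$ be positive semidefinite, let $A$ be a batch, and let $V$ be the span of the vectors $M^{1/2}a_i$. Then $MA\bar\eps\cdot A\bar\eps\le\tr_VM$ for some $\bar\eps$.
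\end{theorem}

\begin{proposition}\label{p:carol}
If $b$ is a barrier, then $\liminf_{T\to\infty}T/(2\K_T^2)\ge b(0)$.
\end{proposition}

\begin{proof}
Fix $0<t<b(0)$ and put $c=(b(0)-t)/4$. The set $S=\{c\le b\le b(0)-c\}$ is compact, and near it $b$ is smooth with $\nabla b\neq0$. The constants $C$ below depend only on $b$, $c$ and $n$. We claim that for small $\delta$, every $x\in S$ and every batch $A$, there are signs with
\begin{equation}\label{e:step}
b(x+\delta A\bar\eps)\ge b(x)-\delta^2/2-C\delta^3 .
\end{equation}
Let $p=\nabla b(x)$, let $\Pi$ be the orthogonal projection onto $p^\perp$, and let $M=-\Pi D^2b(x)\Pi\ge0$. The space $V$ of Theorem \ref{t:ban} lies in $p^\perp$ and has dimension at most $k$. So Carol can choose $z=A\bar\eps$ with $Mz\cdot z\le F(M,p)\le1$. Reversing all the signs if necessary, she also has $p\cdot z\ge0$. Since $|z|\le n$ and $|z-\Pi z|=p\cdot z/|p|$, we get $-D^2b(x)z\cdot z\le1+C\,p\cdot z$. Therefore
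\[
b(x+\delta z)\ge b(x)+\delta\,p\cdot z-\frac{\delta^2}2(1+C\,p\cdot z)-C\delta^3,
\]
and \eqref{e:step} follows for small $\delta$.

Now let $T$ be large, put $\delta=\sqrt{2t/T}$, and let $x_j$ be $\delta$ times the position after $j$ rounds. Carol plays as in \eqref{e:step} when $x_j\in S$, and arbitrarily otherwise. We show by induction that
\[
b(x_j)\ge b(0)-2c-j(\delta^2/2+C\delta^3)\qquad(0\le j\le T).
\]
This is clear for $j=0$. The right side is at least $2c-2Ct\delta\ge c$. So at each step either $x_j\in S$ and \eqref{e:step} applies, or $b(x_j)>b(0)-c$ and the Lipschitz bound gives $b(x_{j+1})\ge b(0)-2c$. This completes the induction.

In particular $b(x_T)>0$, so $x_T\in E$. Thus $\K_T\le1/\delta$, that is, $T/(2\K_T^2)\ge t$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

\subsection{A linear inequality for the dual of a track}
Given a track $Z$, define the convex Lipschitz function
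\begin{equation}\label{e:h}
h(p)=\max_{(y,s)\in Z}\big(p\cdot y+\sqrt s\,\big),\qquad p\in\R^m .
\end{equation}
Note that $h(0)^2$ is the height of $Z$. Alexandrov's theorem \cite[Section 6.4]{EG} states that a convex function $f$ on $\R^m$ has, at almost every $p$, an expansion
\[
f(p+q)=f(p)+\nabla f(p)\cdot q+\tfrac12D^2f(p)q\cdot q+o(|q|^2),\qquad D^2f(p)\ge0 .
\]
At such a point $p\neq0$, consider the condition
\begin{equation}\label{e:star}
2\big(f(p)-p\cdot\nabla f(p)\big)\Big(\sum_{i=1}^ke_i\cdot w_i\Big)^2\le\sum_{i=1}^kD^2f(p)w_i\cdot w_i
\end{equation}
for all orthonormal $e_1,\dots,e_k\in p^\perp$ and all $w_1,\dots,w_k\in\R^m$. The important feature of \eqref{e:star} is that both sides are \emph{linear} in $f$.

\begin{lemma}\label{l:dual}
The function $h$ satisfies \eqref{e:star} at almost every $p$.
\end{lemma}

\begin{proof}
Let $h$ have a second order expansion at $p\ne0$, and let $(y,s)$ attain the maximum in \eqref{e:h}. The affine function $q\mapsto q\cdot y+\sqrt s$ touches $h$ from below at $p$. Hence $y=\nabla h(p)$ and $\sqrt s=h(p)-p\cdot\nabla h(p)$. If $s=0$, then \eqref{e:star} holds because $D^2h(p)\ge0$.

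Suppose $s>0$, and let $X=D^2h(p)+\eta I$ with $\eta>0$. For all $(x,t)\in Z$ and all small $q$,
\[
(p+q)\cdot x+\sqrt t\le h(p+q)\le h(p)+q\cdot y+\tfrac12Xq\cdot q .
\]
For $x$ near $y$ we may take $q=X^{-1}(x-y)$, which gives
\[
\phi(x,t):=p\cdot x+\tfrac12X^{-1}(x-y)\cdot(x-y)+\sqrt t\le h(p)=\phi(y,s).
\]
So $\phi|_Z$ has a local maximum at $(y,s)$, and \eqref{e:track} says that $F(X^{-1},p)\le1/(2\sqrt s)$. By the Cauchy--Schwarz inequality,
\[
\Big(\sum_ie_i\cdot w_i\Big)^2\le\Big(\sum_iX^{-1}e_i\cdot e_i\Big)\Big(\sum_iXw_i\cdot w_i\Big)\le\frac1{2\sqrt s}\sum_iXw_i\cdot w_i .
\]
Let $\eta\to0$.
\end{proof}

\subsection{From tracks to barriers}

\begin{proposition}\label{p:smooth}
If there is a track of height $t_*$, then for every $\theta\in(0,1)$ there is a barrier with $b(0)=\theta^2t_*$.
\end{proposition}

\begin{proof}
The union of a track with its image under $x\mapsto-x$ is a track of the same height. So we may assume that $h$ is even.

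\textbf{Step 1: averaging.} Let $\Gamma$ be the group of matrices $g=\lambda Q$ with $\lambda>0$ and $Q\in SO(m)$, and let $dg$ be its bi-invariant Haar measure. For a small $\eta>0$, choose a smooth probability density $\rho$ on $\Gamma$ supported where $\lambda\ge1$ and $\|g-I\|\le\eta$. Put
\[
\bar h(p)=\int_\Gamma h(gp)\rho(g)\,dg,\qquad f(p)=\theta\,\bar h(p)+\frac\eta2|p|^2 .
\]
These functions are convex and even, and $f(0)=\theta\sqrt{t_*}$. They are smooth away from $0$. Indeed, for a fixed unit vector $e$, the quantity $\bar h(g_0e)=\int h(ge)\rho(gg_0^{-1})\,dg$ is smooth in $g_0$, and $g_0\mapsto g_0e$ is a submersion of $\Gamma$ onto $\R^m\setminus\{0\}$.

We claim that $f$ satisfies \eqref{e:star} at every $p\ne0$. Fix $p$, $e_i$ and $w_i$. For almost every $g=\lambda Q$, the function $h$ satisfies \eqref{e:star} at $gp$, by Lemma \ref{l:dual}. Apply it with the vectors $Qe_i$ and $Qw_i$. If $\lambda\ge1$, this shows that $h_g=h(g\,\cdot)$ satisfies \eqref{e:star} at $p$, because the left side is unchanged and the right side gains a factor $\lambda^2$.

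Now integrate against $\rho$. Since $h$ is Lipschitz, dominated convergence gives $\nabla\bar h(p)=\int\nabla h_g(p)\rho\,dg$. Since the second difference quotients of $h_g$ are nonnegative, Fatou's lemma gives
\[
D^2\bar h(p)w\cdot w\ge\int_\Gamma \big(D^2h_g(p)w\cdot w\big)\,\rho(g)\,dg\qquad(w\in\R^m).
\]
So $\bar h$ satisfies \eqref{e:star} at $p$. So does $|p|^2/2$, for which the left side is nonpositive. The claim follows by linearity.

\textbf{Step 2: transforming back.} Define
\[
\sigma(x)=\min_{p\in\R^m}\big(f(p)-p\cdot x\big),\qquad b=(\sigma_+)^2 .
\]
The function $\sigma$ is finite and concave, hence locally Lipschitz. As $f$ is even and convex, $\sigma(0)=f(0)$, and so $b(0)=\theta^2t_*$.

Suppose $0<b(x)<b(0)$. Then $0<\sigma(x)<f(0)$, so the minimizer $p$ is nonzero and $x=\nabla f(p)$. Since $D^2f(p)\ge\eta I$, the inverse function theorem shows that $\sigma$ is smooth near $x$, with
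\[
\sigma(x)=f(p)-p\cdot\nabla f(p),\qquad\nabla\sigma(x)=-p,\qquad M:=-D^2\sigma(x)=D^2f(p)^{-1}>0 .
\]
Taking $w_i=Me_i$ in \eqref{e:star} and dividing by $\sum_iMe_i\cdot e_i$, we obtain $2\sigma\sum_iMe_i\cdot e_i\le1$ for all orthonormal $e_1,\dots,e_k\in p^\perp$. Since $\nabla b=-2\sigma p$ and $-D^2b=2\sigma M-2p\otimes p$, the three conditions displayed in Definition \ref{d:barrier} hold at $x$.

\textbf{Step 3: the support.} Since $Z\subset E\times[0,t_*]$, we have $h(p)\le\|p\|_E^*+\sqrt{t_*}$. If $\sigma(x)\ge0$, then for every $p$,
\[
p\cdot x\le f(p)\le\theta\|p\|_E^*+R\eta|p|+\sqrt{t_*}+\frac\eta2|p|^2 .
\]
Take $p=q/\sqrt\eta$, where $\|q\|_E^*=1$ and $q\cdot x=\|x\|_E$. This gives $\|x\|_E\le\theta+O(\sqrt\eta)$, with a constant depending only on $E$ and $t_*$. So for small $\eta$ the function $b$ vanishes outside $E$. Being locally Lipschitz with compact support, it is Lipschitz, and therefore it is a barrier.
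\end{proof}

\subsection{Proof of the main theorem}
The flow has a track of height $\tau_n(E)$, by Proposition \ref{p:flowtrack}. Turning it into barriers by Proposition \ref{p:smooth}, applying Proposition \ref{p:carol}, and letting $\theta\to1$, we get
\[
\liminf_{T\to\infty}\frac{T}{2\K_T^2}\ge\tau_n(E).
\]
The game has a track as well, by Proposition \ref{p:paul}. Turning it into barriers in the same way and applying Proposition \ref{p:flowbarrier}, we get
\[
\tau_n(E)\ge\limsup_{T\to\infty}\frac{T}{2\K_T^2}.
\]
Thus $T/(2\K_T^2)\to\tau_n(E)$. This number is positive, by Proposition \ref{p:flowbarrier} and the example following Definition \ref{d:barrier}. Theorem \ref{t:main} follows. \qed

\appendix

\section{Proof of Banaszczyk's theorem}\label{a:ban}

This proof is given for completeness, and no novelty is claimed for it. Put $z_i=M^{1/2}a_i$. We show by induction on $n$ that for every $\xi\in[-1,1]^n$ there are signs with
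\[
\Big|\sum_i(\eps_i-\xi_i)z_i\Big|^2\le\tr_VM .
\]
Theorem \ref{t:ban} is the case $\xi=0$. There is nothing to prove for $n=0$. Let $y=\sum_i\xi_iz_i$.

If the $z_i$ are linearly dependent, move $\xi$ along a linear dependence until some coordinate equals $\pm1$. This does not change $y$. Keep that coordinate as a sign, and apply the induction hypothesis to the other vectors, whose span lies in $V$.

If the $z_i$ are independent, they generate a parallelepiped $\{\sum_i\zeta_iz_i:|\zeta_i|\le1\}$ in $V$, which contains $y$. Let $y'$ be a point of its relative boundary nearest to $y$. Then $y'$ lies in a facet $\{\zeta_j=\eps_j\}$ with $\eps_j=\pm1$, and $y'-y$ is parallel to the unit normal $e\in V$ of that facet. The opposite facet is no closer to $y$, so
\[
|y'-y|^2\le(z_j\cdot e)^2=(a_j\cdot M^{1/2}e)^2\le Me\cdot e .
\]
The remaining vectors span $V\cap e^\perp$. By induction, the facet has a vertex $y''$ with $|y''-y'|^2\le\tr_{V\cap e^\perp}M$. Since $y''-y'$ is orthogonal to $e$, we conclude that $|y''-y|^2\le\tr_VM$. \qed

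\section{Two facts about the level set flow}\label{a:flow}

We use only the following parts of the definition of a viscosity solution of \eqref{e:pde}. Here $\phi$ is a $C^2$ function, and its derivatives are evaluated at the extremum, which has $t>0$.
\begin{itemize}
\item[(V1)] At a local minimum of $u-\phi$ with $\nabla\phi\ne0$, we have $\partial_t\phi\ge F(D^2\phi,\nabla\phi)$.
\item[(V2)] At a local maximum of $u-\phi$, we have $\partial_t\phi\le F(D^2\phi,\nabla\phi)$ if $\nabla\phi\ne0$, and $\partial_t\phi\le0$ if $\nabla\phi=0$ and $D^2\phi=0$.
\end{itemize}
Both arguments below are of a standard kind; compare \cite{Giga}.

\begin{proposition}\label{p:flowtrack}
The set $Z=\{(x,t):u(x,t)\le1\}$ is a track of height $\tau_n(E)$.
\end{proposition}

\begin{proof}
Only \eqref{e:track} needs checking. Let the maximum of $\phi-N^{-1}e^{N(u-1)}$ over $B$ be $c_N$, attained at $P_N$. Since $c_N\ge\phi(P_0)-1/N$, every limit point of $(P_N)$ as $N\to\infty$ has $u\le1$ and $\phi\ge\phi(P_0)$. Hence $P_N\to P_0$. For large $N$ we have
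\[
u\ge1+N^{-1}\log\big(N(\phi-c_N)\big)\quad\text{near }P_N,
\]
with equality at $P_N$. The right side is a smooth function of $\phi$ with positive derivative. So (V1) and \eqref{e:geometric} give $\partial_t\phi\ge F(D^2\phi,\nabla\phi)$ at $P_N$. Let $N\to\infty$.
\end{proof}

\begin{proposition}\label{p:flowbarrier}
If $b$ is a barrier, then $\tau_n(E)\ge b(0)$.
\end{proposition}

\begin{proof}
Fix $0<t_1<b(0)$ and $\eta>0$, put $c=(b(0)-t_1)/2$, and choose $N>0$ with $Nc^3\ge\max_{E\times[0,t_1]}u$. We claim that
\[
u(x,t)\le\phi(x,t):=1+\frac\eta{t_1-t}+N\big(t+c-b(x)\big)_+^3\qquad\text{on }E\times[0,t_1).
\]
This holds when $t=0$, when $b(x)=0$, and when $t$ is near $t_1$. If it fails somewhere, then $u-\phi$ has a positive maximum at a point with $0<t<t_1$ and $b(x)>0$. In particular $x$ is interior to $E$. Near this point $\phi$ is $C^2$, because either $b$ is smooth there or the cubic term vanishes identically.

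Put $\gamma=3N(t+c-b(x))_+^2$, so that $\partial_t\phi>\gamma$. If $\gamma=0$, then $\nabla\phi=0$ and $D^2\phi=0$. If $\gamma>0$, then $\nabla\phi=-\gamma\nabla b\ne0$, and $F(D^2\phi,\nabla\phi)=\gamma F(-D^2b,\nabla b)\le\gamma$ by \eqref{e:geometric}. Both cases contradict (V2), and the claim is proved.

At $x=0$ it reads $u(0,t)\le1+\eta/(t_1-t)$. Letting $\eta\to0$ gives $0\in E_t$ for all $t<t_1$.
\end{proof}

\begin{remark}
The operators $H_n$ and $\overline H_n$ of \cite{GK} differ from $F$ only in how they treat negative curvatures. Both are at least $F$, and both equal $F(M,p)$ when $M\ge0$ on $p^\perp$. If either is used in \eqref{e:pde}, then (V1) still holds. So does (V2) in the only case where we apply it, namely when $D^2\phi\ge0$ on $(\nabla\phi)^\perp$. The proof therefore covers these conventions too, and shows that they give the same extinction time.
\end{remark}

\end{document}
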